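\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[english]{babel}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\title{A short proof for the speed of the $N$-branching random walk\\
with $\alpha$-stable spine}
\author{Claude}
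\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $N$-branching random walk, individuals on the real line reproduce
independently, and each generation is cut down to its $N$ rightmost members.
Extending a theorem of Bérard and Gouéré \cite{BeG10}, Mallein \cite{Mal18} found
the asymptotic behaviour of the speed of this system when the spine is attracted to
an $\alpha$-stable law. We give a short proof of his result, which needs no estimate
on the survival probability of a killed branching random walk. Instead, we follow
two exponential sums of the positions over a single block of time, just long enough
for Mogul'ski\u\i{}'s small deviations estimate to apply.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix an integer $N \geq 1$ and the law $\calL$ of a point process on $\R$. The
\textit{$N$-branching random walk} ($N$-BRW), which goes back to Brunet, Derrida and
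their coauthors \cite{BrD97,BDMM07}, is a population of $N$ individuals on the line
that is renewed in two steps. First, each individual is replaced by children whose
displacements from their parent form an independent sample of $\calL$. Then all the
children but the $N$ rightmost are killed. The positions in generation $n$ are
denoted by $x_n(1) \geq \cdots \geq x_n(N)$, and the speed of the system is the
constant
\begin{equation}
  \label{eqn:speed}
  v_N = \lim_{n \to +\infty} \frac{x_n(1)}{n}
      = \lim_{n \to +\infty} \frac{x_n(N)}{n} \quad \text{a.s.}
\end{equation}

For binary branching and displacements with exponential moments, Bérard and Gouéré
\cite{BeG10} showed that $v_N$ approaches its limit at rate $(\log N)^{-2}$. They
compare the $N$-BRW with branching random walks killed below a line, and rely on the
survival probability computed by Gantert, Hu and Shi \cite{GHS11} and on ideas of
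Pemantle \cite{Pem09}. Mallein \cite{Mal18} extended both the survival estimate and
the comparison to the stable setting described below. The recent work of Ding and
Shi \cite{DiS26} on branching Lévy processes uses Mallein's theorem for its upper
bound, and a linear barrier again for its lower bound. Our purpose is to give a more
direct proof of the theorem of \cite{Mal18}.

We work under the assumptions of that article. Let $L$ have law $\calL$. We suppose
that
\begin{equation}
  \label{eqn:reproduction}
  \P(\# L \geq 1) = 1, \qquad \E[\# L] > 1 \qquad \text{and} \qquad
  \E\Big[ \sum_{\ell \in L} e^\ell \Big] = 1.
\end{equation}
Thanks to the last equality, the formula
\begin{equation}
  \label{eqn:spine}
  \E\left[ g(X,\xi) \right]
  = \E\Big[ \sum_{\ell \in L} e^\ell \,
    g\Big( \ell, \log \sum_{\ell' \in L} e^{\ell'-\ell} \Big) \Big]
\end{equation}
defines the law of a pair $(X,\xi)$. Let $(S_n - S_{n-1}, \xi_n)_{n \geq 1}$ be
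independent copies of this pair, with $S_0 = 0$. The random walk $S$ is called the
\textit{spine}. We suppose that, for some $\alpha \in (0,2]$, some slowly varying
function $L^*$ and some sequence $b_n \to +\infty$ with
$b_n^\alpha \sim n L^*(b_n)$,
\begin{equation}
  \label{eqn:stable}
  S_n/b_n \text{ converges in law to an $\alpha$-stable variable $Y$ with }
  0 < \P(Y \geq 0) < 1.
\end{equation}
If $(Y_s)$ is the Lévy process whose value at time $1$ is distributed as $Y$, the
limit
\begin{equation}
  \label{eqn:cstar}
  C_* = - \lim_{T \to +\infty} \frac{1}{T}
  \log \P\left( |Y_s| \leq 1/2, \ s \leq T \right)
\end{equation}
exists in $(0,+\infty)$ by \cite[Lemma 1]{Mog74}.\footnote{The classical choice of
$L^*$ is $x^{\alpha-2} \E[X^2 \ind{|X| \leq x}]$. The arXiv version of \cite{Mal18}
writes this formula with $Y$ in place of $X$, and \eqref{eqn:stable} covers both
readings. A change of normalisation that multiplies $Y$ by $\kappa$ multiplies $C_*$
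by $\kappa^\alpha$ and, asymptotically, $L^*$ by $\kappa^{-\alpha}$. It thus has no
effect on Theorems \ref{thm:main} and \ref{thm:mogulskii}.} The last two assumptions
are
\begin{gather}
  \label{eqn:siblings}
  \P(\xi > x) = o\left( L^*(x)/x^\alpha \right) \quad \text{as } x \to +\infty,\\
  \label{eqn:moment}
  \E\left[ (\max L)^2 \right] < +\infty.
\end{gather}

\begin{theorem}[Mallein \cite{Mal18}]
\label{thm:main}
Assume \eqref{eqn:reproduction}, \eqref{eqn:stable}, \eqref{eqn:siblings} and
\eqref{eqn:moment}. Then the speed \eqref{eqn:speed} exists for every $N \geq 1$,
does not depend on the initial positions, and satisfies
\[
  v_N \underset{N \to +\infty}{\sim} - \nu_N, \qquad \text{where} \quad
  \nu_N := C_* \frac{L^*(\log N)}{(\log N)^\alpha}.
\]
\end{theorem}

For instance, if $X$ is centred with variance $\sigma^2 \in (0,+\infty)$ and
$\E[\xi^2] < +\infty$, then \eqref{eqn:stable} and \eqref{eqn:siblings} hold with
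$L^* = \sigma^2$ and $Y$ a standard Gaussian variable. In that case $C_* = \pi^2/2$,
and $\nu_N$ is the Brunet--Derrida correction.

\paragraph*{Idea of the proof.}
Call $e^x$ the \textit{weight} of an individual at position $x$. Reproduction
preserves weight on average. Consider a population of total weight $1$. In a short
time, no descendant gets far above $0$. The individuals far below $-\log N$ carry
almost no weight, as there are at most $N$ of them. Conversely, those well above
$-\log N$ are too few to be affected by selection. The weight should therefore decay
like the probability that the spine stays in an interval of length $\log N$, that is,
at rate $\nu_N$. Multiplying the weight by $e^{-c}$ amounts to a shift by $-c$, which
explains the theorem.

We make this rigorous on one block of slightly more than $1/\nu_N$ generations,
uniformly in the initial configuration, and iterate. For the upper bound we estimate
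the square root of the total weight, and for the lower bound a truncated version of
the weight. The block is so short that a union bound takes care of all error terms.
In contrast with \cite{Mal18}, where the time scale is $(\log N)/\nu_N$, we need no
moving barrier for the branching process, no spinal change of measure, no extension
of Mogul'ski\u\i{}'s theorem to walks with marks, no Galton--Watson estimate and no
renewal construction. Besides textbook facts, the proof uses only the theorems of
Mogul'ski\u\i{} and Kingman, both of which are also used in \cite{Mal18}.

Several ingredients are borrowed. The coupling and the existence of the speed follow
\cite{BeG10}, and the truncation by means of $\xi$ is taken from \cite{Mal18}. The
logarithm of the total weight serves as the position of the front in the solvable
model of \cite{BDMM07}. Weighted sums in a strip of width about $\log N$ are central
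to the much finer analysis of branching Brownian motion in \cite{BBS13,Mai16}.
Iterating a fractional moment over blocks is a familiar device for directed polymers,
see e.g.\ \cite{CoV06}.

Section \ref{sec:lemmas} fixes the length of the block and gives two random walk
estimates. Section \ref{sec:pruning} constructs a pruned branching random walk of
bounded size, which is used for the lower bound. Theorem \ref{thm:main} is proved in
Section \ref{sec:speed}.

\section{Many-to-one lemma and small deviations}
\label{sec:lemmas}

\subsection{The many-to-one lemma}

The \textit{branching random walk} is the process with reproduction law $\calL$ in
which nobody is killed. An individual $u$ has position $V(u)$, generation $|u|$ and
ancestors $u_0, \ldots, u_{|u|} = u$. The history up to generation $n$ is denoted by
$\calF_n$. Under $\P_x$, the process starts from one individual at $x$, and the spine
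starts from $S_0 = x$. For $|u| \geq 1$, we define $\xi(u)$ by requiring that
$e^{V(u) + \xi(u)}$ be the total weight of $u$ and its siblings.

By \eqref{eqn:reproduction}, the total weight $\sum_{|u| = n} e^{V(u)}$ is a
martingale. The following classical identity refines this fact.

\begin{lemma}[Many-to-one lemma]
\label{lem:manytoone}
For $x \in \R$, $n \geq 1$ and $g \geq 0$ measurable,
\[
  \E_x\Big[ \sum_{|u|=n} e^{V(u)} g\big( V(u_j), \xi(u_j), 1 \leq j \leq n \big) \Big]
  = e^x \, \E_x\left[ g( S_j, \xi_j, 1 \leq j \leq n ) \right].
\]
\end{lemma}

\begin{proof}
For $n=1$ this is \eqref{eqn:spine}. To pass from $n$ to $n+1$, condition on
$\calF_n$ and apply \eqref{eqn:spine} to the children of each individual of
generation $n$.
\end{proof}

\subsection{Small deviations on one block}

We quote the small deviations theorem for ordinary random walks.

\begin{theorem}[Mogul'ski\u\i{} \cite{Mog74}]
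\label{thm:mogulskii}
Assume \eqref{eqn:stable}, and let $a_n \to +\infty$ with $a_n/b_n \to 0$. If $f<g$
are continuous on $[0,1]$ and $f(0) < 0 < g(0)$, then
\[
  \log \P\left( f(j/n) \leq \frac{S_j}{a_n} \leq g(j/n), \ 0 \leq j \leq n \right)
  \underset{n \to +\infty}{\sim}
  - C_* \frac{n L^*(a_n)}{a_n^\alpha} \int_0^1 \frac{ds}{(g(s)-f(s))^\alpha}.
\]
\end{theorem}

The following notation is in force until the end of the article. We fix
$\epsilon \in (0,1)$, and then $\delta \in (0,1/11)$ so small that
\begin{equation}
  \label{eqn:delta}
  (1+3\delta)^{-\alpha} > 1 - \epsilon \quad \text{and} \quad
  (1-9\delta)^{-\alpha} < 1 + \epsilon.
\end{equation}
Omitting the dependence on $N$, and with the convention $\nu_N/0 = +\infty$, we put
\[
  a = \log N, \qquad h = \delta a, \qquad
  t = \frac{1}{3} \log \min\left( a, \frac{\nu_N}{\P(\xi > h)} \right), \qquad
  r = \ceil{\frac{t}{\nu_N}}.
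\]
The integer $r$ is the length of the block. As $N \to +\infty$,
\begin{equation}
  \label{eqn:scales}
  t \to +\infty, \qquad t = o(h), \qquad t/r \sim \nu_N, \qquad
  r \, \P(\xi > h) + r^2 e^{-h/2} = o(e^{-2t}).
\end{equation}
Indeed, $t \to +\infty$ by \eqref{eqn:siblings} and slow variation, and the next two
claims follow from the definitions. Moreover
$r \P(\xi > h) \leq r \nu_N e^{-3t} \sim t e^{-3t}$. Finally, $r$ and $e^{2t}$ are
bounded by powers of $\log N$, whereas $e^{-h/2} = N^{-\delta/2}$.

\begin{lemma}
\label{lem:strip}
For $N$ large enough,
\begin{align}
  \label{eqn:stripUpper}
  \sup_{x \in \R} \ \P_x\left( S_j \in [-a-h,h], \ 0 \leq j \leq r \right)
  &\leq e^{-(1-\epsilon)t},\\
  \label{eqn:stripLower}
  \inf_{x \in [-h,0]} \P_x\left( S_j \in [-a+9h,h], \ 0 \leq j \leq r; \
  S_r \in [-h,-h/2] \right) &\geq e^{-(1+\epsilon)t}.
\end{align}
\end{lemma}

\begin{proof}
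The function $x^\alpha/L^*(x)$ is regularly varying with positive index, and
$r \nu_N \sim t \to +\infty$, so $a/b_r \to 0$. For $f$ and $g$ as in Theorem
\ref{thm:mogulskii}, we deduce that
\begin{equation}
  \label{eqn:mogulskii}
  \lim_{N \to +\infty} \frac{1}{t}
  \log \P\left( f(j/r) \leq S_j/a \leq g(j/r), \ 0 \leq j \leq r \right)
  = - \int_0^1 (g-f)^{-\alpha}.
\end{equation}
(It is enough to check this along subsequences on which $r$ is strictly increasing,
and there the theorem applies directly.) Both bounds follow by rounding the starting
point.

In \eqref{eqn:stripUpper}, only $x \in [-a-h,h]$ matters. Such a point is within
$h/2$ of $za$, for some $z$ in a fixed finite subset of $[-1-\delta,\delta]$. The
event then forces $(S_j - x)/a$ to remain in
$[-1-\frac{3\delta}{2}-z, \frac{3\delta}{2}-z]$. This interval has length $1+3\delta$
and contains $0$ in its interior, so \eqref{eqn:mogulskii} and \eqref{eqn:delta} give
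the bound.

For \eqref{eqn:stripLower}, let $f = -1+9\delta+\frac{\delta}{8}$ and
$g = \frac{7\delta}{8}$ on $[0,1-\eta]$. Extend them continuously, and affinely on
$[1-\eta,1]$, so that $f(1) = -\frac{7\delta}{8}$ and $g(1) = -\frac{5\delta}{8}$. If
$\eta > 0$ is small enough, then
\[
  \int_0^1 (g-f)^{-\alpha} \leq (1-9\delta)^{-\alpha} + \eta (\delta/4)^{-\alpha}
  < 1 + \epsilon.
\]
Every $x \in [-h,0]$ is within $h/8$ of $za$, for some
$z \in \{-k\delta/4 : k = 0, \ldots, 4\}$. The event in \eqref{eqn:stripLower} occurs
as soon as $(S_j-x)/a$ lies between $f(j/r)-z$ and $g(j/r)-z$ for all $j \leq r$. It
remains to apply \eqref{eqn:mogulskii} to the five pairs $(f-z,g-z)$.
\end{proof}

\section{Branching random walk with pruning}
\label{sec:pruning}

We now build a process whose size is deterministically bounded, and which retains
half of the mean weight suggested by \eqref{eqn:stripLower}. The \textit{pruned
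branching random walk} starts from one individual at $x \in [-h,0]$. After each
reproduction step, three rules are applied in turn.
\begin{enumerate}
  \item[(i)] If the children of a given parent have total weight larger than
  $e^{2h}$, they are all killed.
  \item[(ii)] Every child below $-a+9h$ is killed.
  \item[(iii)] If what remains of the generation has total weight larger than
  $e^{3h}$, it is entirely killed.
\end{enumerate}
Let $Z$ be the total weight of the survivors of generation $r$ that lie in
$[-h,-h/2]$.

\begin{lemma}
\label{lem:pruned}
Each generation of the pruned branching random walk has at most $N e^{-6h}$
individuals, and $0 \leq Z \leq e^{3h}$. Moreover, if $N$ is large enough, then for
all $x \in [-h,0]$,
\[
  \E_x[Z] \geq \tfrac{1}{2} \, e^x e^{-(1+\epsilon)t}.
\]
\end{lemma}

\begin{proof}
A generation weighs at most $e^{3h}$, and each of its members weighs at least
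$e^{9h}/N$. This proves the first two claims.

For the third, we begin by applying rules (i) and (ii) only. In the resulting
process, let $U_k$ be the weight of generation $k$, and $Z'$ the analogue of $Z$. An
individual $u$ of generation $r$ survives these two rules if
$V(u_j) \in [-a+9h,h]$ and $\xi(u_j) \leq h$ for all $1 \leq j \leq r$. Hence Lemma
\ref{lem:manytoone} and \eqref{eqn:stripLower} yield
\begin{equation}
  \label{eqn:first}
  \E_x[Z'] \geq e^x \left( e^{-(1+\epsilon)t} - r \, \P(\xi > h) \right).
\end{equation}

Given $\calF_k$, the variable $U_{k+1}$ is a sum of independent terms, one for each
parent. These terms lie in $[0,e^{2h}]$, and their means add up to at most $U_k$.
Therefore $(U_k)$ is a supermartingale, and
$\E_x[U_{k+1}^2 \mid \calF_k] \leq U_k^2 + e^{2h} U_k$. As $U_0 = e^x \leq 1$, it
follows that $\E_x[U_k^2] \leq (k+1) e^{x+2h}$.

Now $Z' \leq U_r$, and $Z = Z'$ unless $U_k > e^{3h}$ for some $1 \leq k \leq r$. By
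the supermartingale property,
\begin{equation}
  \label{eqn:second}
  \E_x[Z' - Z] \leq e^{-3h} \sum_{k=1}^r \E_x[U_r U_k]
  \leq e^{-3h} \sum_{k=1}^r \E_x[U_k^2] \leq e^x (r+1)^2 e^{-h}.
\end{equation}
We subtract \eqref{eqn:second} from \eqref{eqn:first}, and conclude by
\eqref{eqn:scales}, since $1 + \epsilon < 2$.
\end{proof}

\section{Speed of the \textit{N}-BRW}
\label{sec:speed}

After constructing the process, we recall in Section \ref{subsec:coupling} its
monotonicity and deduce that the speed exists. The two bounds on $v_N$ are proved in
Sections \ref{subsec:ub} and \ref{subsec:lb}, each from an estimate on a single block
of $r$ generations.

\subsection{Construction and notation}

A population is identified with the counting measure of its positions, and $\calM_N$
stands for the set of populations of size $N$. The relation $\mu \preccurlyeq \mu'$
means that $\mu([y,+\infty)) \leq \mu'([y,+\infty))$ for every $y$. For finite
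populations, this says that $\mu'$ has at least as many individuals as $\mu$, and
that the individual of any given rank in $\mu$ is no higher than the one of the same
rank in $\mu'$.

Let $(L_{n,j}, n \geq 0, 1 \leq j \leq N)$ be an array of independent copies of $L$.
Under $\P_\mu$, the $N$-BRW $\mu_n = \sum_{j=1}^N \delta_{x_n(j)}$ starts from
$\mu_0 = \mu \in \calM_N$, and $\mu_{n+1}$ consists of the $N$ largest of the points
$x_n(j) + \ell$ with $j \leq N$ and $\ell \in L_{n,j}$. This makes sense because, by
\eqref{eqn:reproduction}, $L$ is a.s.\ non-empty with finitely many points above any
level. Looking at the rightmost child of each individual, we see that
\begin{equation}
  \label{eqn:crude}
  x_0(j) - D_n \leq x_n(j) \leq x_0(1) + D_n, \qquad \text{where} \quad
  D_n = \sum_{m<n} \sum_{i \leq N} |\max L_{m,i}|.
\end{equation}

\subsection{Increasing coupling and existence of the speed}
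\label{subsec:coupling}

The two lemmas of this section adapt arguments of \cite[Section 3]{BeG10}.

\begin{lemma}
\label{lem:coupling}
Let $(\tilde{\mu}_n)$ be a population in which individuals reproduce independently
with law $\calL$, after which some children are killed according to a rule that
depends only on the history so far. Suppose that it never has more than $N$
individuals, and that $\tilde{\mu}_0 \preccurlyeq \mu_0$. Then it can be constructed
from the array $(L_{n,j})$ in such a way that $\tilde{\mu}_n \preccurlyeq \mu_n$ for
all $n$.
\end{lemma}

\begin{proof}
Use $L_{n,j}$ for the children of the $j$th rightmost individual of $\tilde{\mu}_n$,
ties being broken by a fixed rule. The ranks at time $n$ depend only on the earlier
rows of the array, so the process has the correct law. If
$\tilde{\mu}_n \preccurlyeq \mu_n$, and if $\mu_n$ has $k$ children in $[y,+\infty)$,
then $\tilde{\mu}_n$ has at most $k$ children there. Thus
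$\tilde{\mu}_{n+1}([y,+\infty)) \leq \min(k,N) = \mu_{n+1}([y,+\infty))$.
\end{proof}

In particular, two $N$-BRWs driven by the same array remain ordered if they start so.

\begin{lemma}
\label{lem:existence}
For each $N \geq 1$ there is a constant $v_N \in \R$ such that, from any initial
population, $x_n(1)/n$ and $x_n(N)/n$ converge to $v_N$ a.s.\ and in $L^1$.
\end{lemma}

\begin{proof}
Start an $N$-BRW from $N \delta_0$ at time $m$, driven by the rows $m, m+1, \ldots$
of the array. Let $A_{m,n}$ and $B_{m,n}$ be its largest and smallest positions at
time $n$. By monotonicity and translation invariance,
\[
  A_{0,n} \leq A_{0,m} + A_{m,n}, \qquad B_{0,n} \geq B_{0,m} + B_{m,n}, \qquad
  x_0(N) + B_{0,n} \leq x_n(j) \leq x_0(1) + A_{0,n}.
\]
Kingman's theorem \cite{Kin68} states that if a subadditive family $(A_{m,n})$ is
stationary under an ergodic shift and $\E|A_{0,n}| = O(n)$, then $A_{0,n}/n$
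converges a.s.\ and in $L^1$ to a finite constant. By \eqref{eqn:crude} and
\eqref{eqn:moment}, it applies to $A$ and to $-B$, with the shift of the rows. Hence
$A_{0,n}/n \to v^+$ and $B_{0,n}/n \to v^-$, and it remains to check that
$v^- \geq v^+$.

As $\E[\# L] > 1$, there is $R$ such that $L$ has at least two points in
$[-R,+\infty)$ with positive probability. Almost surely, for infinitely many $n$, all
the entries in rows $n, \ldots, n+N-1$ have this property. For such $n$ and
$k \leq N$, an induction on $k$ shows that the process started at time $0$ has at
least $\min(2^k,N)$ individuals in $[A_{0,n} - kR, +\infty)$ at time $n+k$. So
$B_{0,n+N} \geq A_{0,n} - NR$ infinitely often, which gives $v^- \geq v^+$.
\end{proof}

\subsection{The upper bound}
\label{subsec:ub}

We denote by $W(\mu) = \int e^x \mu(dx)$ the total weight of a population $\mu$.

\begin{lemma}
\label{lem:ub}
If $N$ is large enough, then for all $\mu \in \calM_N$,
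\[
  \E_\mu\left[ W(\mu_r)^{1/2} \right] \leq 2 e^{-(1-\epsilon)t/2} \, W(\mu)^{1/2}.
\]
\end{lemma}

\begin{proof}
After a translation, $W(\mu) = 1$. Start independent branching random walks from the
atoms of $\mu$, and realise the $N$-BRW inside this forest: $G_0$ is the set of
roots, and $G_{k+1}$ is the set of the $N$ rightmost children of members of $G_k$,
ties being broken by a fixed rule. The weight of generation $k$ of the whole forest
is a martingale with mean $1$. Consequently $\E_\mu[W(\mu_r)] \leq 1$. By Doob's
maximal inequality, the event $H$ that some individual of the forest lies above $h$
has probability at most $e^{-h}$.

Outside $H$, each member of $G_r$ is of one of two types.
\begin{itemize}
  \item Its ancestral line stays in $[-a-h,h]$. By Lemma \ref{lem:manytoone} and
  \eqref{eqn:stripUpper}, the mean total weight of such individuals is at most
  $e^{-(1-\epsilon)t}$.
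  \item For some $0 \leq k \leq r$, its ancestor in $G_k$ lies below $-a-h$. The
  members of $G_k$ below this level weigh at most $N e^{-a-h} = e^{-h}$ in total.
  Since $G_k$ is $\calF_k$-measurable, their descendants in generation $r$ of the
  forest have mean total weight at most $e^{-h}$.
\end{itemize}
Thus $\E_\mu[W(\mu_r) \mathbf{1}_{H^c}] \leq e^{-(1-\epsilon)t} + (r+1)e^{-h}$. The
Cauchy--Schwarz inequality, used on $H^c$ and on $H$, gives
\[
  \E_\mu\left[ W(\mu_r)^{1/2} \right]
  \leq \left( e^{-(1-\epsilon)t} + (r+1)e^{-h} \right)^{1/2} + e^{-h/2},
\]
and the lemma follows from \eqref{eqn:scales}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Start from $N \delta_0$, with $N$ large. By Jensen's inequality, the Markov property
and Lemma \ref{lem:ub}, for every $k \geq 1$,
\[
  \E[x_{kr}(1)] \leq 2 \log \E\left[ W(\mu_{kr})^{1/2} \right]
  \leq \log N + k \left( \log 4 - (1-\epsilon)t \right).
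\]
Dividing by $kr$ and letting $k \to +\infty$, we get
$v_N \leq (\log 4 - (1-\epsilon)t)/r$ from Lemma \ref{lem:existence}. In view of
\eqref{eqn:scales}, and as $\epsilon$ is arbitrary,
$\limsup_{N \to +\infty} v_N/\nu_N \leq -1$.
\end{proof}

\subsection{The lower bound}
\label{subsec:lb}

The total weight can drop quickly, for example when a single individual carries most
of it. We therefore locate the population by a truncated weight, to which many
individuals have to contribute. For $\mu \in \calM_N$, define
\[
  F(\mu) = \max\left\{ y \in \R : \int \phi(x-y) \, \mu(dx) \geq e^{4h} \right\},
  \qquad \text{where} \quad \phi(x) = \min(e^x,1) \ind{x \geq -h}.
\]
The integral is a non-increasing and left-continuous function of $y$. It equals
$N \geq e^{4h}$ when $y$ is the smallest position, and vanishes when $y$ exceeds the
largest position by more than $h$. So the maximum exists, and
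\begin{equation}
  \label{eqn:front}
  x_n(N) \leq F(\mu_n) \leq x_n(1) + h.
\end{equation}
Moreover, $F$ is non-decreasing for $\preccurlyeq$, and translating $\mu$ by $y$ adds
$y$ to $F(\mu)$.

\begin{lemma}
\label{lem:lb}
Let $c = (1+\epsilon)t + \log 4$. If $N$ is large enough, then for all
$\mu \in \calM_N$,
\[
  \P_\mu\left( F(\mu_r) < F(\mu) - c \right) \leq \exp\left( -N^{\delta/2}/4 \right).
\]
\end{lemma}

\begin{proof}
We may assume that $F(\mu) = 0$ and, by \eqref{eqn:scales}, that $c \leq h/2$. Among
the individuals of $\mu$ in $[-h,+\infty)$, keep the $\ceil{e^{5h}}$ rightmost, or
all of them if there are fewer. Move down to $0$ those that are above $0$. This
produces points $y_1, \ldots, y_m \in [-h,0]$ such that
\[
  m \leq \ceil{e^{5h}}, \qquad \sum_{i=1}^m \delta_{y_i} \preccurlyeq \mu
  \qquad \text{and} \qquad \sum_{i=1}^m e^{y_i} \geq e^{4h}.
\]
Indeed, if everybody in $[-h,+\infty)$ was kept, the last sum is
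$\int \phi \, d\mu$. Otherwise it has at least $e^{5h}$ terms, each at least
$e^{-h}$.

Start independent pruned branching random walks from $y_1, \ldots, y_m$, and let
$\Sigma = Z_1 + \cdots + Z_m$ be the sum of their variables $Z$. By Lemma
\ref{lem:pruned},
\[
  \E[\Sigma] \geq \tfrac{1}{2} e^{4h} e^{-(1+\epsilon)t} = 2 e^{4h-c},
\]
and together these processes never have more than $m N e^{-6h} \leq N$ individuals.
By Lemma \ref{lem:coupling}, we may suppose that their union is dominated by
$(\mu_n)$. Since $\phi$ is non-negative and non-decreasing, and $\phi(x+c) = e^{x+c}$
for $x \in [-h,-h/2]$, we obtain
\[
  \int \phi(x+c) \, \mu_r(dx) \geq e^c \, \Sigma.
\]
Hence $F(\mu_r) \geq -c$ as soon as $\Sigma \geq \E[\Sigma]/2$.

We finish with the Chernoff bound. The variables $e^{-3h} Z_i$ are independent and
lie in $[0,1]$, and their sum has mean $\lambda \geq 2e^{h-c} \geq 2N^{\delta/2}$. As
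$e^{-s} \leq 1 - (1-e^{-1})s$ for $s \in [0,1]$,
\[
  \P\left( \Sigma < \E[\Sigma]/2 \right)
  \leq e^{\lambda/2} \, \E\left[ \exp\left( -e^{-3h} \Sigma \right) \right]
  \leq e^{\lambda/2 - (1-e^{-1})\lambda} \leq e^{-\lambda/8}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
By \eqref{eqn:crude}, we always have $F(\mu_r) \geq F(\mu_0) - D_r$. Moreover
$\E[D_r^2]^{1/2} \leq K r N$, where $K = \E[(\max L)^2]^{1/2}$ is finite by
\eqref{eqn:moment}. Lemma \ref{lem:lb} and the Cauchy--Schwarz inequality show that,
for $N$ large enough and all $\mu \in \calM_N$,
\begin{equation}
  \label{eqn:drift}
  \E_\mu[F(\mu_r)] - F(\mu)
  \geq - c - K r N \exp\left( -N^{\delta/2}/8 \right) \geq -c-1.
\end{equation}
Now start from $N\delta_0$. By \eqref{eqn:front} and the Markov property, for every
$k \geq 1$,
\[
  \E[x_{kr}(1)] + h \geq \E[F(\mu_{kr})] \geq -k(c+1).
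\]
Dividing by $kr$ and letting $k \to +\infty$ gives $v_N \geq -(c+1)/r$. By
\eqref{eqn:scales}, $(c+1)/r \sim (1+\epsilon)\nu_N$. As $\epsilon$ is arbitrary,
$\liminf_{N \to +\infty} v_N/\nu_N \geq -1$, and Theorem \ref{thm:main} is proved.
\end{proof}

\begin{remark}
Outside \eqref{eqn:drift}, only the first moment of $\max L$ was used. Replacing the
Cauchy--Schwarz inequality by Hölder's inequality in that step, we see that Theorem
\ref{thm:main} remains true if \eqref{eqn:moment} is weakened to
$\E[|\max L|^\gamma] < +\infty$ for some $\gamma > 1$.
\end{remark}

\end{document}
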